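\documentclass[12pt]{amsart}
\usepackage{amssymb, fullpage, enumerate}

\title[Deformations of Cox rings]{Deformations of Cox rings of flag varieties and complete symmetric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tM}{\mathrm{M}}
\newcommand{\ty}{\mathsf}
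\newcommand{\pr}[2]{\langle #1,#2^{\vee}\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
Let $G$ be a simply connected semisimple complex group and let $X_0$ be the spectrum of the Cox ring of a flag variety $G/P$. The $G$-equivariant deformations of $X_0$ were determined by P.~Bravi and S.~Cupit-Foutou, and all its deformations by S.~Jansou when $P$ is maximal. We determine all deformations of $X_0$ for every $G$ and every $P$. The module $T^1(X_0)$, usually of infinite dimension, is a direct sum of coordinate rings of orbit closures. Every deformation is a complete intersection in the total space of the universal equivariant family, and so $X_0$ is unobstructed. The same method shows that the Cox ring of every complete symmetric variety is rigid. This includes Vinberg's enveloping monoid of $G$.
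\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $G$ be a simply connected semisimple complex group and $P$ a parabolic subgroup. The sections of all line bundles on $G/P$ form its \emph{Cox ring}, whose spectrum $X_0$ is a multicone over $G/P$. When $P$ is a Borel subgroup with unipotent radical $U$, this is the affine closure of $G/U$. The flag variety has no nontrivial deformations, but $X_0$ may have some: for the full flag variety of $\SL(3)$ it is a quadric cone in $\CC^6$. One is led to ask what the deformations of $X_0$ are, and whether they can be obstructed.

For cones in a single projective embedding the answer is known. H.~Pinkham \cite{Pin} studied the cones over rational normal curves and found obstructions in degree four. T.~Svanes \cite{Sva} proved that the Pl\"ucker cones over Grassmannians other than $\mathrm{Gr}(2,4)$ are rigid; see \cite{CI} for their higher cotangent cohomology. S.~Jansou \cite{Jan} then treated the cone of highest weight vectors in an arbitrary simple $G$-module. He computed its equivariant deformations, using the invariant Hilbert scheme of V.~Alexeev and M.~Brion \cite{AB}, and he also computed all its infinitesimal deformations. This settles our question when $P$ is maximal.

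P.~Bravi and S.~Cupit-Foutou \cite{BC} extended the equivariant half of Jansou's work to multicones. They showed that the equivariant deformations of $X_0$ form a family $\cX\to\tM$ over an affine space, whose coordinates $t_\sigma$ are indexed by certain spherical roots $\sigma$.

In this paper we supply the non-equivariant half for Cox rings. We prove that every deformation of $X_0$ arises from the equations $t_\sigma=0$ of $X_0$ in $\cX$ by perturbing their right-hand sides with arbitrary functions on $\cX$ (Theorem~\ref{thm:main}). Thus there are no obstructions. Our computation also covers the multicones to which the Cox rings of the complete symmetric varieties of C.~De Concini and C.~Procesi \cite{DP} degenerate, and we deduce that these Cox rings are rigid (Theorem~\ref{thm:sym}).

The new difficulty is that the singularities of $X_0$ need not be isolated. The space $T^1(X_0)$ of first order deformations can then contain infinitely many simple $G$-modules, whereas the invariant Hilbert scheme sees only the trivial one. We handle all of them at once by showing that a nontrivial class involves at most two of the factors of the multicone. After that, only a short argument with roots remains.

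\subsection{Notation and preliminaries}\label{subsec:notation}
We work over $\CC$. Let $\cB$ be a finitely generated algebra and let $(A,\fm)$ be a local Artinian algebra with residue field $\CC$. A \emph{deformation} of $\cB$ over $A$ is a flat $A$-algebra together with an isomorphism from its reduction modulo $\fm$ to $\cB$. The deformations over the dual numbers form the $\cB$-module $T^1(\cB)$. We call $\cB$ \emph{rigid} if $T^1(\cB)=0$, and \emph{unobstructed} if every deformation lifts along every surjection of local Artinian algebras. We use the same words for $\Spec\cB$.

Fix a maximal torus $T$ of $G$ and opposite Borel subgroups $B=TU$ and $B^-=TU^-$. We write $\Phi\supset\Phi^+\supset\Pi$ for the sets of roots, positive roots and simple roots, $\Lambda^+$ for the dominant weights and $\omega_\alpha$ for the fundamental weight of $\alpha\in\Pi$. For each root $\gamma$ we choose a root vector $X_\gamma\in\fg$. The simple module with highest weight $\lambda$ is $V(\lambda)$. For $\beta\in\NN\Pi$, the set $\supp\beta$ consists of the simple roots that occur in $\beta$. For $K\subseteq\Pi$, we let $\fl_K$ be the semisimple Lie algebra generated by the $X_{\pm\alpha}$ with $\alpha\in K$. Connected subsets of $\Pi$ are numbered as in \cite{Bou}, and $\ty D_3$ means $\ty A_3$ with $\alpha_1$ in the middle.

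Let $E=\{\lambda_1,\ldots,\lambda_n\}$ be a set of dominant weights. Put
\[
\Pi_i=\{\alpha\in\Pi:\pr{\lambda_i}{\alpha}\neq0\}\quad(1\le i\le n),\qquad \Pi_0=\Pi\setminus(\Pi_1\cup\dots\cup\Pi_n).
\]
We call $E$ \emph{admissible} if $\Pi_1,\ldots,\Pi_n$ are pairwise disjoint and each $\lambda_i$ has one of the following forms:
\begin{itemize}
\item[-] $\omega_\alpha$;
\item[-] $2\omega_\alpha$, with $\alpha$ orthogonal to $\Pi_0$;
\item[-] $\omega_\alpha+\omega_{\tilde\alpha}$, with $\alpha$ and $\tilde\alpha$ orthogonal to each other and to $\Pi_0$.
\end{itemize}
In the last case we call $\tilde\alpha$ the \emph{partner} of $\alpha$. Throughout the paper, $E$ is admissible. We choose highest weight vectors $v_i\in V(\lambda_i)$ and put
\[
V=\bigoplus_{i=1}^nV(\lambda_i),\qquad x_0=\sum_{i=1}^nv_i,\qquad X_0=\overline{G\cdot x_0},\qquad R=\CC[X_0].
\]
If $E$ consists of fundamental weights, then $R=\Cox(G/P)$, where $P\supseteq B$ is the parabolic subgroup whose Levi factor has simple roots $\Pi_0$.

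\begin{defn}\label{def:root}
For $\beta\in\NN\Pi$ put
\[
\Lambda(\beta)=\{\lambda\in\Lambda^+:\lambda-\beta\in\ZZ E\text{ and $\lambda$ is orthogonal to }\supp\beta\}.
\]
We call $\beta$ an \emph{$E$-root} if $\Lambda(\beta)\ne\emptyset$ and if $\beta$ and $K=\supp\beta$ are as in one of the rows of Table~\ref{table}. We write $\Sigma$ for the set of $E$-roots that lie in $\ZZ E$.
\end{defn}

\begin{table}[ht]
\caption{The possible $E$-roots}\label{table}
\begin{tabular}{|c|l|l|l|}
\hline
row & type of $K$ & $\beta$ & $K\setminus\Pi_0$\\
\hline
1 & $\ty A_1$ & $2\alpha$, where $2\omega_\alpha\in E$ & $\{\alpha\}$\\
2 & $\ty A_1\times\ty A_1$ & $\alpha+\tilde\alpha$, where $\omega_\alpha+\omega_{\tilde\alpha}\in E$ & $\{\alpha,\tilde\alpha\}$\\
3 & $\ty B_r$, $r\ge2$ & $2\alpha_1+\dots+2\alpha_r$ & $\{\alpha_1\}$\\
4 & $\ty D_r$, $r\ge3$ & $2\alpha_1+\dots+2\alpha_{r-2}+\alpha_{r-1}+\alpha_r$ & $\{\alpha_1\}$\\
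5 & $\ty B_3$ & $\alpha_1+2\alpha_2+3\alpha_3$ & $\{\alpha_3\}$\\
6 & $\ty G_2$ & $4\alpha_1+2\alpha_2$ & $\{\alpha_1\}$\\
7 & $\ty C_r$, $r\ge3$ & $\alpha_1+2\alpha_2+\dots+2\alpha_{r-1}+\alpha_r$ & $\{\alpha_2\}$ or $\{\alpha_1,\alpha_2\}$\\
8 & $\ty F_4$ & $\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4$ & $\{\alpha_4\}$\\
9 & $\ty A_r$, $r\ge2$ & $\alpha_1+\dots+\alpha_r$ & $\{\alpha_1,\alpha_r\}$\\
10 & $\ty B_r$, $r\ge2$ & $\alpha_1+\dots+\alpha_r$ & $\{\alpha_1,\alpha_r\}$\\
11 & $\ty G_2$ & $\alpha_1+\alpha_2$ & $\{\alpha_1,\alpha_2\}$\\
\hline
\end{tabular}
\end{table}

The weights in the third column are those of \cite[Table 1]{BC}. The universal equivariant deformation $\cX\to\tM$ of $X_0$ has base $\tM=\Spec\CC[t_\sigma:\sigma\in\Sigma]$, and $X_0$ is its fiber over the origin; see Sections~\ref{subsec:family} and~\ref{subsec:isotypical}. For $\sigma\in\Sigma$, we let $Z_\sigma\subseteq X_0$ be the closure of the $G$-orbit of the sum of those $v_i$ for which $\Pi_i$ does not meet $\supp\sigma$.

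\subsection{Main results}
Our first theorem answers the question above. Its proof is assembled in Section~\ref{subsec:formal}.

\begin{theorem}\label{thm:main}
Let $X_0=\Spec\Cox(G/P)$, where $P$ is any parabolic subgroup of $G$.
\begin{enumerate}[(a)]
\item The set $\Sigma$ consists of the entries of Table~\ref{table} that are orthogonal to $\Pi_0$, and there is a $G$-equivariant isomorphism of $R$-modules
\[
T^1(X_0)\simeq\bigoplus_{\sigma\in\Sigma}\CC[Z_\sigma].
\]
\item Every deformation of $R$ over $(A,\fm)$ is isomorphic to
\begin{equation}\label{eq:section}
(\CC[\cX]\otimes A)/(t_\sigma-g_\sigma:\sigma\in\Sigma)
\end{equation}
for some $g_\sigma\in\CC[\cX]\otimes\fm$, and every choice of the $g_\sigma$ gives a deformation. In particular, $X_0$ is unobstructed.
\item The variety $\cX$ is rigid.
\end{enumerate}
\end{theorem}

Let $\vartheta$ be an involution of $G$. The associated \emph{complete symmetric variety} is the wonderful compactification of $G/N_G(G^\vartheta)$ constructed in \cite{DP}. Examples are the varieties of complete quadrics and the wonderful compactification of the adjoint group of $G$. The Cox ring of the latter is the coordinate ring of Vinberg's enveloping monoid \cite{Vin}; this is due to A.~Rittatore, see \cite{Bri}.

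\begin{theorem}\label{thm:sym}
The Cox ring of every complete symmetric variety is rigid. In particular, the enveloping monoid of $G$ is a rigid affine variety.
\end{theorem}

\begin{cor}\label{cor:cox}
The Cox ring of a complete normal variety is unobstructed if the variety is horospherical, or an equivariant embedding of $G/N_G(G^\vartheta)$, or a two-sided equivariant embedding of a connected reductive group.
\end{cor}

Our strategy is to show that $T^1(X_0)$ is generated, as an $R$-module, by its $G$-invariant elements. These are exactly the directions that are integrated by the family $\cX\to\tM$, so no obstruction space has to be computed. In this way the three statements are reduced to the next one.

\begin{theorem}\label{thm:T1}
For every admissible set $E$ there is an isomorphism of $G$-modules
\[
T^1(X_0)\simeq\bigoplus_{\beta}\ \bigoplus_{\lambda\in\Lambda(\beta)}V(\lambda)^*,
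\]
where $\beta$ runs over the $E$-roots.
\end{theorem}

\begin{example}
\begin{enumerate}[(a)]
\item For $P=B$, the set $\Sigma$ consists of the sums of two adjacent simple roots. So $T^1(X_0)$ has one cyclic summand for each pair of adjacent vertices of the Dynkin diagram.
\item Let $G=\SL(N)$ and let $d_1,\ldots,d_m$ be the sizes of the diagonal blocks of $P$. Only row 9 and row 4 with $r=3$ can occur. Hence $\Cox(G/P)$ is rigid if and only if the sequence $d_1,\ldots,d_m$ has no consecutive terms of the form $(1,d,1)$ or $(2,2)$.
\end{enumerate}
\end{example}

\begin{remark}
We do not know whether the Cox ring of every spherical variety is unobstructed. Varieties with a simple spherical root do not give admissible sets. Moreover, the invariants do not generate $T^1(X_0)$ for every admissible set. For $G=\SL(4)$ and $E=\{\omega_1,\omega_2,2\omega_3\}$ we have $\omega_3\in\Lambda(\alpha_1+\alpha_2)$, so $V(\omega_3)^*$ occurs in $T^1(X_0)$, although it does not occur in $R$. Proposition~\ref{prop:equiv} says exactly when this happens.
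\end{remark}

\subsection{Formal proof of Theorem~\ref{thm:main}}\label{subsec:formal}
Here $\ZZ E$ is the group of all weights orthogonal to $\Pi_0$. By Lemma~\ref{lem:Eroots}(a), every $E$-root lies in $\ZZ E$. Conversely, an entry $\beta$ of Table~\ref{table} that lies in $\ZZ E$ has $0\in\Lambda(\beta)$. This gives the description of $\Sigma$. The remaining assertions are then contained in Propositions~\ref{prop:equiv} and~\ref{prop:basechange}, which rest on Theorem~\ref{thm:T1}.

\subsection{Structure of the paper}
Section~\ref{sec:literature} collects the known results we use and translates Theorem~\ref{thm:T1} into linear algebra. Section~\ref{sec:criterion} bounds the support of a nontrivial class. In Section~\ref{sec:reduction} we derive Theorem~\ref{thm:sym}, Corollary~\ref{cor:cox} and the two propositions just mentioned from Theorem~\ref{thm:T1}. That theorem is proved in Section~\ref{sec:cases}, which does not depend on Section~\ref{sec:reduction}.

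\section{From the literature}\label{sec:literature}

\subsection{The multicone and its equivariant deformations}\label{subsec:family}
Put $\Gamma=\NN E$ and $H=G_{x_0}$. Since the $\Pi_i$ are disjoint, $\Gamma$ is free and $\ZZ E\cap\Lambda^+=\Gamma$. By \cite{VP} (see also \cite[\S2.2]{BC}), it follows that $X_0$ is normal, that $X_0\setminus G\cdot x_0$ has codimension at least $2$, and that
\[
R=\bigoplus_{\mu\in\Gamma}V(\mu)^*.
\]
The group $H$ is the intersection of the kernels of the $\lambda_i$ in the parabolic subgroup $P\supseteq B$ attached to $\Pi_0$. We grade $\CC[V]$ by $\ZZ E$, giving $V(\lambda_i)^*$ degree $\lambda_i$. This grading corresponds to the action of the torus $\GL(V)^G$. The ideal $I$ of $X_0$ is homogeneous, and $V(\mu)^*\subset R$ has degree $\mu$.

A \emph{family of type $\Gamma$} over a scheme $Y$ is a closed $G$-stable subscheme of $V\times Y$ in whose structure sheaf the multiplicity sheaf of $V(\mu)^*$ is invertible on $Y$ for $\mu\in\Gamma$, and is zero otherwise. These families are represented by the invariant Hilbert scheme. It has an open subscheme $\tM$ whose points are the varieties with nonzero projection to each $V(\lambda_i)$, and its tangent space at $X_0$ is $\Hom_R(I/I^2,R)^G$; see \cite[Theorem 1.7, Proposition 1.13 and Corollary 1.17]{AB}. We write $\cX\subseteq V\times\tM$ for the universal family. It is flat over $\tM$.

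\begin{theorem}[{\cite[Corollary 2.4 and its proof]{BC}}]\label{thm:BC}
If $\Gamma$ is free and $\ZZ\Gamma\cap\Lambda^+=\Gamma$, then $\tM$ is $\GL(V)^G$-equivariantly isomorphic to its tangent space at $X_0$.
\end{theorem}

\begin{lemma}\label{lem:recognize}
Let $X$ be an affine $G$-variety and put $Y=\Spec\CC[X]^G$. Suppose that $\CC[X]^{U^-}$ is a polynomial ring over $\CC[Y]$ in variables $f_1,\ldots,f_n$ of weights $-\lambda_1,\ldots,-\lambda_n$. Then $X\simeq\cX\times_{\tM}Y$ for some morphism $Y\to\tM$.
\end{lemma}
\begin{proof}
The $G$-module spanned by $f_i$ is isomorphic to $V(\lambda_i)^*$, and these modules generate $\CC[X]$ over $\CC[Y]$. So $X$ embeds in $V\times Y$ as a family of type $\Gamma$. The $U^-$-invariants of each fiber form the domain $\CC[f_1,\ldots,f_n]$. Hence each fiber is a variety with nonzero projections to the $V(\lambda_i)$, and the classifying morphism lands in $\tM$.
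\end{proof}

\subsection{Cotangent cohomology}
We refer to \cite[\S\S3, 4 and 10]{Har} for the following facts. Let $\cA=F/J$ with $F$ a polynomial ring, and let $N$ be an $\cA$-module. Then $T^1(\cA,N)$ is the cokernel of $\Der(F,N)\to\Hom_F(J,N)$, and $T^1(\cA)=T^1(\cA,\cA)$. If $\cB$ is the quotient of $\cA$ by a regular sequence $h_1,\ldots,h_s$, there is an exact sequence
\begin{equation}\label{eq:LS}
\cB^s\longrightarrow T^1(\cB)\longrightarrow T^1(\cA,\cB)\longrightarrow0.
\end{equation}
The first map sends $(u_j)$ to the deformation with equations $h_j-\varepsilon u_j$. Finally, let $\varepsilon\in\fm$ be a nonzero element with $\varepsilon\fm=0$. Then $T^1(\cB)$ acts transitively on the isomorphism classes of liftings to $A$ of a given deformation over $A/(\varepsilon)$. The next lemma is a standard consequence.

\begin{lemma}\label{lem:sections}
In this situation, suppose $T^1(\cA,\cB)=0$. Then, up to isomorphism, the deformations of $\cB$ over $A$ are the algebras
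\[
\cB(g)=(\cA\otimes A)/(h_1-g_1,\ldots,h_s-g_s),\qquad g_j\in\cA\otimes\fm.
\]
In particular, $\cB$ is unobstructed.
\end{lemma}
\begin{proof}
Each $\cB(g)$ is flat over $A$, because its equations form a regular sequence modulo $\fm$. For the converse we use induction on the length of $A$. Choose $\varepsilon$ as above. A given deformation is isomorphic modulo $\varepsilon$ to some $\cB(g)$, so it differs from $\cB(g)$ by an element of $T^1(\cB)$. Replacing $g$ by $g+\varepsilon u$ changes $\cB(g)$ by the image of $u$ under the first map of \eqref{eq:LS}, and that map is surjective. This completes the induction. The last assertion holds because the $g_j$ can always be lifted.
\end{proof}

\subsection{The isotypical components of $T^1(X_0)$}\label{subsec:isotypical}
Following \cite{AB,BC}, we grade $V$ by $\NN\Pi$. Its component $V_\beta$ is the sum over $i$ of the weight spaces of weight $\lambda_i-\beta$ in $V(\lambda_i)$. The operator $X_\gamma$ lowers the degree by $\gamma$. The $H$-submodule $W=\fg\cdot x_0$ is graded, with
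\begin{equation}\label{eq:W}
W_0=V_0,\qquad W_\beta=\CC X_{-\beta}x_0\ \text{ for }\beta\in\Phi^+,\qquad W_\beta=0\ \text{ otherwise.}
\end{equation}
For $\beta\in\Phi^+$, the vector $X_{-\beta}v_i$ is nonzero exactly when $\supp\beta$ meets $\Pi_i$.

Given $\lambda\in\Lambda^+$, put $k_\alpha=\pr{\lambda}{\alpha}+1$ for $\alpha\in\Pi$, and define
\[
Q(\lambda,\beta)=\frac{\{v\in V_\beta:X_\alpha^{k_\alpha}v\in W\text{ for all }\alpha\in\Pi\}}{W_\beta+\{v\in V_\beta:X_\alpha^{k_\alpha}v=0\text{ for all }\alpha\in\Pi\}}.
\]
Note that $Q(\lambda,0)=0$. Since $X_\alpha V_\beta=0$ for $\alpha\notin\supp\beta$, we have
\begin{equation}\label{eq:same}
Q(\lambda,\beta)=Q(0,\beta)\qquad\text{when $\lambda$ is orthogonal to $\supp\beta$.}
\end{equation}
For $\lambda=0$, the following lemma is the description of the tangent space of $\tM$ used in \cite{AB,Jan,BC}.

\begin{lemma}\label{lem:Q}
The space of $B^-$-eigenvectors of weight $-\lambda$ in $T^1(X_0)$ is isomorphic to
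\[
\bigoplus_{\beta\in\lambda+\ZZ E}Q(\lambda,\beta).
\]
For $\mu\in\Gamma$, let $f_\mu\in R$ be the $B^-$-eigenvector of weight $-\mu$ with $f_\mu(x_0)=1$. Multiplication by $f_\mu$ sends the class of $v$ in $Q(\lambda,\beta)$ to the class of $v$ in $Q(\lambda+\mu,\beta)$.
\end{lemma}
\begin{proof}
The module $T^1(X_0)$ is the cokernel of $R\otimes V\to\Hom_R(I/I^2,R)$. Both modules are reflexive, so they can be computed on $G\cdot x_0$. There they are the sections of the homogeneous bundles with fibers $V$ and $V/W$. By Frobenius reciprocity, $\Hom_G(V(\lambda)^*,T^1(X_0))$ is the cokernel of
\[
\Hom_H(V(\lambda)^*,V)\longrightarrow\Hom_H(V(\lambda)^*,V/W).
\]
Since $H/(H\cap B)\simeq P/B$ is complete and connected, a linear map between $H$-modules is $H$-equivariant as soon as it is equivariant for $H\cap B=T_{x_0}U$.

As a module over the Lie algebra of $U$, the space $V(\lambda)^*$ is generated by a vector $\xi$ of weight $-\lambda$, with defining relations $X_\alpha^{k_\alpha}\xi=0$; see \cite[\S21.4]{Hum}. So an $H$-equivariant map out of $V(\lambda)^*$ is the same as a vector that satisfies these relations and on which $T_{x_0}$ acts by $-\lambda$. Now $T_{x_0}$ acts on $V_\beta$ by $-\beta$, and the characters of $T$ that are trivial on $T_{x_0}$ are the elements of $\ZZ E$. This proves the first assertion. The isomorphism is given by evaluating a section at $x_0$, which proves the second.
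\end{proof}

By Proposition~\ref{prop:Q} below, the tangent space of $\tM$ at $X_0$ thus has a basis $(\eta_\sigma)_{\sigma\in\Sigma}$, where $\eta_\sigma$ spans $Q(0,\sigma)$. We also write $\eta_\sigma$ for its class in $T^1(X_0)$. The map $\eta_\sigma\colon I\to R$ has degree $-\sigma$. Indeed, let $v\in V_\sigma$ represent it, and let $f\in I$ be a $B^-$-eigenvector of weight $-\nu$ and degree $\mu$. Then $\eta_\sigma(f)=df_{x_0}(v)f_\nu$ if this is nonzero, and $df_{x_0}(v)\neq0$ forces $\nu=\mu-\sigma$. Theorem~\ref{thm:BC} now provides the coordinates $t_\sigma$ on $\tM$. They are dual to the $\eta_\sigma$, and $t_\sigma$ has degree $\sigma$.

\subsection{Auxiliary facts about roots}
The following can be read off from the tables in \cite{Bou}.

\begin{lemma}\label{lem:roots}
Consider an irreducible root system of rank $r\ge2$ with highest root $\theta$.
\begin{enumerate}[(a)]
\item We have $\theta=\omega_1+\omega_r$ in type $\ty A_r$ and $\theta=2\omega_1$ in type $\ty C_r$. We have $\theta=\omega_2$ in types $\ty B_r$ ($r\ge3$), $\ty D_r$ ($r\ge4$) and $\ty G_2$. In types $\ty E$ and $\ty F$, the root $\theta$ is the fundamental weight of an end vertex. For a simple root $\alpha$, the weight $\theta-\alpha$ is a root if and only if $\pr{\theta}{\alpha}>0$.
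\item If there are two root lengths, the only other dominant root is the highest short root $\theta_s$. Let $(a,b)$ be the pair of simple roots
\[
(\alpha_1,\alpha_r)\text{ in }\ty B_r,\quad(\alpha_2,\alpha_1)\text{ in }\ty C_r\ (r\ge3),\quad(\alpha_4,\alpha_3)\text{ in }\ty F_4,\quad(\alpha_1,\alpha_1)\text{ in }\ty G_2.
\]
Then $\theta_s=\omega_a$. For a simple root $\alpha$, the weight $\theta_s+\alpha$ is a root exactly when $\alpha=b$, and $\theta_s-\alpha$ is a root exactly when $\alpha\in\{a,b\}$. Outside type $\ty G_2$, the weight $\theta_s-2\alpha$ is never a root.
\end{enumerate}
\end{lemma}

\section{Criterion bounding the support of a class}\label{sec:criterion}

In this section we fix $\lambda\in\Lambda^+$ and a vector $v\in V_\beta$ that represents a nonzero element of $Q(\lambda,\beta)$. Then $\beta\ne0$, so $v+W_\beta$ is a point or a line. For $0\le i\le n$ we consider its affine subspace
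\[
L_i=\{v'\in v+W_\beta:X_\alpha^{k_\alpha}v'=0\text{ for all }\alpha\in\Pi_0\cup\Pi_i\}.
\]
Each $L_i$ lies in $L_0$. That the class of $v$ is nonzero means that $L_1\cap\dots\cap L_n$ is empty. The next lemma is a linear counterpart of the local structure theorem for $G$-varieties.

\begin{lemma}\label{lem:support}
Let $J$ be a nonempty subset of $\{1,\ldots,n\}$ with $\bigcap_{j\in J}L_j=\emptyset$. Then $\supp\beta$ is contained in $S=\Pi_0\cup\bigcup_{j\in J}\Pi_j$.
\end{lemma}
\begin{proof}
Let $\fq$ be the span of the $X_{-\gamma}$ with $\gamma\in\Phi^+$ and $\supp\gamma\not\subseteq S$, where $X_{-\gamma}$ has degree $\gamma$. It is an $\fl_S$-module. The vector $x'=\sum_{j\notin J}v_j$ is killed by $\fl_S$. So the map
\[
\fq\longrightarrow\bigoplus_{j\notin J}V(\lambda_j),\qquad\xi\longmapsto\xi x',
\]
is $\fl_S$-linear. It is also graded and injective. By complete reducibility it has a graded $\fl_S$-linear left inverse. Extend this inverse by zero on the other summands of $V$. We obtain $\rho\colon V\to\fq$ with $\rho(\xi x_0)=\xi$ for all $\xi\in\fq$.

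Suppose $\supp\beta\not\subseteq S$. The vector $v'=v-\rho(v)x_0$ lies in $v+W_\beta$, and $\rho(v')=0$. Take $\alpha\in S$ and put $w=X_\alpha^{k_\alpha}v'$. Then $w\in W$, and the degree of $w$ still involves a simple root outside $S$. By \eqref{eq:W}, we have $w=\xi x_0$ with $\xi\in\fq$. But $\xi=\rho(w)=X_\alpha^{k_\alpha}\rho(v')=0$. Hence $v'\in L_j$ for all $j\in J$, a contradiction.
\end{proof}

\begin{prop}\label{prop:two}
The space $L_0$ is nonempty, and one of the following holds.
\begin{enumerate}[(I)]
\item For some $i\ge1$, the space $L_i$ is empty and $\supp\beta\subseteq\Pi_0\cup\Pi_i$.
\item The space $L_0$ is a line. For some $i,j\ge1$, the spaces $L_i$ and $L_j$ are distinct points and $\supp\beta\subseteq\Pi_0\cup\Pi_i\cup\Pi_j$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose a graded $\fl_{\Pi_0}$-stable complement $W'$ of $W$ in $V$, and let $v'$ be the projection of $v$ to $W'$. For $\alpha\in\Pi_0$ we have $X_\alpha^{k_\alpha}v'\in W\cap W'=0$. So $v'\in L_0$. Now $L_1,\ldots,L_n$ are affine subspaces of a point or a line, and their intersection is empty. Either one of them is empty, or two of them are distinct points. Lemma~\ref{lem:support} gives the bounds on $\supp\beta$.
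\end{proof}

\section{Reduction to the computation of $T^1(X_0)$}\label{sec:reduction}

In this section we use Theorem~\ref{thm:T1} in the form of Proposition~\ref{prop:Q}.

\subsection{Generation by invariants}

\begin{lemma}\label{lem:Eroots}
Let $\beta$ be an $E$-root and $K=\supp\beta$.
\begin{enumerate}[(a)]
\item The weight $\beta$ is orthogonal to $\Pi_0$. So no element of $\Pi_0\setminus K$ is adjacent to $K$.
\item If $\beta$ is in rows 3--11 and $\alpha\in\Pi$ satisfies $\pr{\beta}{\alpha}>0$, then $\omega_\alpha\in E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\lambda\in\Lambda(\beta)$. For $\delta\in\Pi_0$ we have $\pr{\beta}{\delta}=\pr{\lambda}{\delta}\ge0$. The middle term is zero if $\delta\in K$, and the first term is nonpositive if $\delta\notin K$. This proves (a).

In rows 3--8 the root $\alpha$ has a neighbor in $\Pi_0$, so (b) follows from admissibility. In rows 9--11 we have $\pr{\lambda-\beta}{\alpha}=-1$, which excludes $2\omega_\alpha\in E$. A partner $\tilde\alpha$ cannot be the other end of $K$, since the two ends are adjacent to each other or to $\Pi_0$. So it would lie outside $K$, and $\pr{\lambda}{\tilde\alpha}=\pr{\beta}{\tilde\alpha}-1$ would be negative.
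\end{proof}

\begin{prop}\label{prop:equiv}
The following are equivalent:
\begin{enumerate}[(a)]
\item every $E$-root lies in $\ZZ E$;
\item the $\eta_\sigma$ generate the $R$-module $T^1(X_0)$;
\item $T^1(\CC[\cX],R)=0$;
\item the deformations of $R$ are, up to isomorphism, the algebras \eqref{eq:section}.
\end{enumerate}
If they hold, then $T^1(X_0)\simeq\bigoplus_{\sigma\in\Sigma}\CC[Z_\sigma]$.
\end{prop}
\begin{proof}
The $t_\sigma$ form a regular sequence in $\CC[\cX]$, by flatness. For this sequence, the first map of \eqref{eq:LS} sends the standard basis vectors to the $\eta_\sigma$. So (b) and (c) are equivalent, and (d) implies (b). Lemma~\ref{lem:sections} shows that (c) implies (d).

Suppose $\beta\notin\ZZ E$ is an $E$-root and $\lambda\in\Lambda(\beta)$. Then $V(\lambda)^*$ occurs in $T^1(X_0)$ but not in $R$. So (b) implies (a).

Now assume (a). For $\sigma\in\Sigma$, the set $\Lambda(\sigma)$ is the monoid generated by the $\lambda_i$ with $\Pi_i\cap\supp\sigma=\emptyset$. Thus $\CC[Z_\sigma]$ is the quotient of $R$ by the sum of the $V(\mu)^*$ with $\mu\notin\Lambda(\sigma)$. By Lemma~\ref{lem:Q}, equation \eqref{eq:same} and Proposition~\ref{prop:Q}, the element $f_\mu\eta_\sigma$ is zero for $\mu\notin\Lambda(\sigma)$, and the elements $f_\mu\eta_\sigma$ with $\sigma\in\Sigma$ and $\mu\in\Lambda(\sigma)$ form a basis of $T^1(X_0)^{U^-}$. So the $\eta_\sigma$ define a $G$-equivariant $R$-linear map $\bigoplus_\sigma\CC[Z_\sigma]\to T^1(X_0)$. It is bijective on $U^-$-invariants, hence bijective. This proves (b) and the last assertion.
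\end{proof}

\begin{prop}\label{prop:basechange}
Suppose every $E$-root lies in $\ZZ E$. Then $\cX$ is rigid. Moreover, $\cX\times_{\tM}Y$ is unobstructed for every morphism $\varphi\colon Y\to\tM$ from a smooth affine variety.
\end{prop}
\begin{proof}
Put $S=\CC[\tM]$, $F=\CC[V\times\tM]$ and $\cA=\CC[\cX]=F/J$. Pairing degrees with the sum of the positive coroots gives a $\ZZ$-grading of $F$ in which all variables have positive degree and $J$ is homogeneous. We claim that
\begin{equation}\label{eq:allN}
T^1(\cA,\cA\otimes_SN)=0\qquad\text{for every $S$-module $N$.}
\end{equation}

Choose a graded presentation $F_2\to F_1\to J\to0$ by finitely generated free $F$-modules. Consider the complex
\[
C^0=\Der(F,\cA)\xrightarrow{\ d\ }C^1=\Hom_F(F_1,\cA)\xrightarrow{\ d\ }C^2=\Hom_F(F_2,\cA).
\]
The middle cohomology of $C^\bullet\otimes_SN$ is $T^1(\cA,\cA\otimes_SN)$. The $C^i$ are flat graded $S$-modules with degrees bounded below, so they are free. By Proposition~\ref{prop:equiv}(c), the complex $\overline C{}^\bullet=C^\bullet\otimes_S\CC$ is exact in the middle.

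Choose homogeneous elements $y_k\in C^0$ such that the $dy_k$ reduce to a basis of $d\overline C{}^0$. Choose homogeneous elements $z_l\in C^1$ whose reductions complete it to a basis of $\overline C{}^1$. By the graded Nakayama lemma, the $dy_k$ and the $z_l$ form a basis of $C^1$. The reductions of the $dz_l$ are linearly independent, so the $dz_l$ are part of a basis of $C^2$. Hence $C^\bullet\otimes_SN$ is exact in the middle for every $N$, which is \eqref{eq:allN}.

Taking $N=S$ shows that $\cX$ is rigid. Next put $\cB=\cA\otimes_S\CC[Y]$. It is the quotient of $\cA\otimes\CC[Y]$ by the elements $t_\sigma-\varphi^*t_\sigma$. They form a regular sequence because $\cX\times Y$ is flat over $\tM\times Y$. Since $Y$ is smooth, $T^1(\cA\otimes\CC[Y],\cB)=T^1(\cA,\cB)$, and this vanishes by \eqref{eq:allN}. Lemma~\ref{lem:sections} finishes the proof.
\end{proof}

\subsection{Complete symmetric varieties}
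Let $Z$ be a complete spherical variety for a connected reductive group with derived group $G$. Its \emph{colors} are the prime divisors that are stable under the Borel subgroup containing $B^-$ but not under $G$. The ring $\Cox(Z)^{U^-}$ is the polynomial ring in the canonical sections of the colors and of the invariant prime divisors, and the latter sections generate $\Cox(Z)^G$; see \cite{Bri,Gag}. So Lemma~\ref{lem:recognize} applies to $\Spec\Cox(Z)$, with $Y$ an affine space, whenever the sections of the colors have the weights $-\lambda_1,\ldots,-\lambda_n$ of an admissible set.

Now let $Z$ be the complete symmetric variety of an involution $\vartheta$. Choose $T$ and $B$ as in \cite{DP}, and let $\Pi_0$ be the set of simple roots fixed by $\vartheta$. We recall the facts we need; see \cite{Ara,DP} and \cite[\S\S26 and 30]{Tim}.
\begin{enumerate}[(S1)]
\item There is a diagram automorphism $\iota$ with $\iota^2=1$ that preserves $\Pi_0$ and satisfies $-\vartheta\delta\in\iota\delta+\NN\Pi_0$ for $\delta\in\Pi\setminus\Pi_0$.
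\item The spherical roots of $Z$ are the weights $\sigma_\delta=\delta-\vartheta\delta$ for $\delta\in\Pi\setminus\Pi_0$, and the distinct ones are linearly independent. We have $\supp\sigma_\delta\setminus\Pi_0=\{\delta,\iota\delta\}$. By the classification of Satake diagrams of rank one, $\sigma_\delta$ is in row 1, 2, 3, 4, 8 or 9 of Table~\ref{table}, or in row 7 with $K\setminus\Pi_0=\{\alpha_2\}$. In particular $\pr{\sigma_\delta}{\delta}>0$.
\item The sections of the colors have distinct weights $-\lambda_1,\ldots,-\lambda_n$. The $\lambda_i$ are obtained from the $\delta\in\Pi\setminus\Pi_0$ by taking $2\omega_\delta$ if $\sigma_\delta$ is in row 1, $\omega_\delta+\omega_{\iota\delta}$ if it is in row 2, and $\omega_\delta$ otherwise.
\item The colors form a basis of $\Pic(Z)$, which identifies $\Pic(Z)$ with $\ZZ E$ for $E=\{\lambda_1,\ldots,\lambda_n\}$. The invariant prime divisors are indexed by the spherical roots $\sigma$, and their canonical sections $s_\sigma$ have degree $\sigma$; see \cite[\S2.2]{Bri}.
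\end{enumerate}
Since $\vartheta\sigma_\delta=-\sigma_\delta$, each $\sigma_\delta$ is orthogonal to $\Pi_0$. So $E$ is admissible, and $\Pi_0$ has its earlier meaning.

\begin{lemma}\label{lem:satake}
For this set $E$, the $E$-roots are the spherical roots of $Z$. In particular, they lie in $\ZZ E$.
\end{lemma}
\begin{proof}
The spherical roots lie in $\ZZ E$ by (S4), so they are $E$-roots. Conversely, let $\beta$ be an $E$-root. If it is in row 1 or 2, it is a spherical root by (S3). Otherwise choose $\delta\in\Pi$ with $\pr{\beta}{\delta}>0$. By Lemma~\ref{lem:Eroots}(b), $\sigma_\delta$ is not in row 1 or 2.

Let $K(\delta)$ be the connected component of $\delta$ in $\Pi_0\cup\{\delta\}$. By Lemma~\ref{lem:Eroots}(a), it lies in the supports of both $\beta$ and $\sigma_\delta$. So the marked diagram $(K(\delta),\delta)$ can be read off from the row of either of them. There are three mutually exclusive possibilities for it. In rows 3--8 with one vertex outside $\Pi_0$, it is the whole support and it determines the entry. In row 7 with two such vertices, it is $(\ty C_{r-1},\alpha_1)$. In rows 9--11, it is of type $\ty A$ with $\delta$ at an end. By (S2), it follows that either $\beta=\sigma_\delta$, or $\beta$ is in rows 9--11 and $\sigma_\delta$ is in row 9.

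In the second case, let $\zeta$ be the last vertex of the path $K(\delta)$ that starts at $\delta$. Then $\supp\sigma_\delta=K(\delta)\cup\{\iota\delta\}$ and $\supp\beta=K(\delta)\cup\{\delta'\}$, where $\iota\delta$ and $\delta'$ are adjacent to $\zeta$. The automorphism $\iota$ reverses the path $\supp\sigma_\delta$. So the component of $\Pi$ containing this path is simply laced, and $\beta$ is in row 9. It remains to show that $\delta'=\iota\delta$.

Suppose not. Since $\pr{\beta}{\delta'{}}>0$, the argument above shows that $\sigma_{\delta'}$ is in row 9. So $\iota\delta'\ne\delta'$, and the path from $\delta'$ to $\iota\delta'$ has its interior in $\Pi_0$. If $\zeta=\delta$, that path passes through $\delta\notin\Pi_0$, a contradiction. If $\zeta\ne\delta$, then $\zeta$ is the unique branch vertex of the component, so it is fixed by $\iota$. Two of its three neighbors lie on $\supp\sigma_\delta$ and are exchanged by $\iota$. The third one is $\delta'$, which is therefore fixed. This is again a contradiction.
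\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
By Lemma~\ref{lem:satake} and Proposition~\ref{prop:basechange}, the variety $\cX$ is rigid. By Lemma~\ref{lem:recognize},
\[
\Spec\Cox(Z)\simeq\cX\times_{\tM}Y,\qquad Y=\Spec\CC[s_\sigma:\sigma\in\Sigma].
\]
It suffices to show that the classifying morphism $\varphi\colon Y\to\tM$ is an isomorphism. The family is homogeneous for the grading by $\ZZ E$, so $\varphi^*$ preserves degrees. As $\Sigma$ is linearly independent, $\varphi^*t_\sigma=c_\sigma s_\sigma$ with $c_\sigma\in\CC$.

Suppose $c_\sigma=0$. Multiplying $s_\sigma$ by $z\in\CC^\times$ and fixing the other generators then defines a graded $G$-equivariant automorphism of $\Cox(Z)$. It induces a $G$-equivariant automorphism of the function field of $Z$. Write $\sigma=\sum n_i\lambda_i$ and let $f_i$ be the sections of the colors. The automorphism multiplies the rational function $s_\sigma\prod f_i^{-n_i}$ by $z$. So the open orbit of $Z$ has infinitely many equivariant automorphisms. This is impossible, since $N_G(G^\vartheta)$ has finite index in its normalizer.
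\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cox}]
The weights of the colors depend only on the open orbit. For a horospherical variety, the $\lambda_i$ are distinct fundamental weights. For an embedding of $G/N_G(G^\vartheta)$, they are as in (S3). For an embedding of a reductive group, their restrictions to the derived group are the same as for the wonderful compactification of the adjoint group, so they are again as in (S3). In each case every $E$-root lies in $\ZZ E$, by Lemma~\ref{lem:Eroots}(a) or Lemma~\ref{lem:satake}. Now apply Lemma~\ref{lem:recognize} and Proposition~\ref{prop:basechange}.
\end{proof}

\section{Proof of Theorem~\ref{thm:T1}}\label{sec:cases}

By Lemma~\ref{lem:Q}, the theorem follows from the next proposition.

\begin{prop}\label{prop:Q}
Let $\lambda\in\Lambda^+$ and $\beta\in\NN\Pi$ satisfy $\lambda-\beta\in\ZZ E$. If $\beta$ is an $E$-root and $\lambda\in\Lambda(\beta)$, then $\dim Q(\lambda,\beta)=1$. Otherwise $Q(\lambda,\beta)=0$.
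\end{prop}
\begin{proof}
The first assertion follows from \eqref{eq:same} and Lemma~\ref{lem:exist}. Suppose $Q(\lambda,\beta)\neq0$ and put $K=\supp\beta$. Lemmas~\ref{lem:Ia}, \ref{lem:Ib} and~\ref{lem:II} cover the two cases of Proposition~\ref{prop:two}. They show that $\beta$ is an entry of Table~\ref{table} and that $k_\alpha=1$ for $\alpha\in K\setminus\Pi_0$. Every entry of the table is orthogonal to $K\cap\Pi_0$, and hence so is $\lambda$. Thus $\lambda\in\Lambda(\beta)$.
\end{proof}

In Sections~\ref{subsec:I} and~\ref{subsec:II} we keep the notation of Section~\ref{sec:criterion}, put $K=\supp\beta$, and assume $\lambda-\beta\in\ZZ E$. This assumption gives
\begin{align}
\pr{\beta}{\delta}&=k_\delta-1\ge0&&\text{for }\delta\in\Pi_0,\label{eq:levi}\\
\pr{\lambda-\beta}{\alpha}&=\pr{\lambda-\beta}{\tilde\alpha}&&\text{for partners }\alpha,\tilde\alpha.\label{eq:partner}
\end{align}

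\subsection{The classes in case (I)}\label{subsec:I}
We may take $v\in L_0$. Since $K\subseteq\Pi_0\cup\Pi_i$, the space $V_\beta$ lies in the $\fl_K$-module generated by $v_i$, and every connected component of $K$ meets $\Pi_i$. Since $L_i$ is empty, $X_\alpha^{k_\alpha}v\neq0$ for some $\alpha\in\Pi_i$.

\begin{lemma}\label{lem:Ia}
If $\lambda_i$ is not fundamental, then $\beta$ is in row 1 or 2, and $k_\delta=1$ for all $\delta\in K$.
\end{lemma}
\begin{proof}
By admissibility, $K\subseteq\Pi_i$. The $\fl_{\Pi_i}$-module generated by $v_i$ is $S^2\CC^2$ or $\CC^2\otimes\CC^2$. All its weight spaces except the lowest one lie in $W$. So $\beta=2\alpha$ or $\beta=\alpha+\tilde\alpha$. In the first case $k_\alpha\le2$, and $k_\alpha$ is odd because $\pr{\lambda-\beta}{\alpha}$ is even. In the second case $k_\alpha=1$, and $k_{\tilde\alpha}=k_\alpha$ by \eqref{eq:partner}.
\end{proof}

\begin{lemma}\label{lem:Ib}
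If $\lambda_i=\omega_\alpha$, then $\beta$ is in one of the rows 3--8, with $K\setminus\Pi_0=\{\alpha\}$ and $k_\alpha=1$.
\end{lemma}
\begin{proof}
Here $K$ is connected. If $K=\{\alpha\}$, then $V_\beta=W_\beta$, which is impossible. So $\alpha$ has a neighbor in $K$. Put $k=k_\alpha$ and $\gamma=\beta-k\alpha$. By \eqref{eq:W}, $\gamma$ is a root with support $K$, and $X_\alpha^kv$ is a nonzero multiple of $X_{-\gamma}x_0$.

Let $\delta\in\Pi_0$. By \eqref{eq:levi}, the coroot $\delta^\vee$ acts on $V_\beta$ by $1-k_\delta$. The representation theory of $\mathfrak{sl}(2)$ then gives
\begin{equation}\label{eq:lowest}
X_\delta^{k_\delta}w=0\iff X_{-\delta}w=0\qquad\text{for }w\in V_\beta.
\end{equation}
So $X_{-\delta}v=0$. As $X_{-\delta}$ commutes with $X_\alpha$ and kills $x_0$, we obtain $[X_{-\delta},X_{-\gamma}]x_0=0$. Hence $\gamma+\delta$ is not a root. It follows that either $\gamma$ is the highest root $\theta$ of $K$, or $\gamma+\alpha$ is a root. We also note from \eqref{eq:levi} that
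\begin{equation}\label{eq:nbr}
\pr{\gamma}{\delta}\ge-k\pr{\alpha}{\delta}>0\qquad\text{for every neighbor $\delta$ of $\alpha$ in $K$.}
\end{equation}

\emph{Suppose $\gamma=\theta$.} By Lemma~\ref{lem:roots}(a), condition \eqref{eq:nbr} forces $k=1$ and leaves the following pairs $(K,\alpha)$:
\[
(\ty A_2,\alpha_1),\quad(\ty B_r,\alpha_1),\quad(\ty D_r,\alpha_1),\quad(\ty B_3,\alpha_3),\quad(\ty G_2,\alpha_1).
\]
For the first pair, $\beta=2\alpha_1+\alpha_2$ and $V_\beta=0$. For the others, $\beta=\theta+\alpha$ is in rows 3--6.

\emph{Suppose $\gamma+\alpha$ is a root.} We first show:
\begin{equation}\label{eq:raise}
\text{if $\beta$ is a root, then $\beta+\delta$ is a root for some $\delta\in\Pi_0$.}
\end{equation}
Otherwise $w=X_{-\beta}x_0$ is killed by all $X_{-\delta}$ with $\delta\in\Pi_0$, and so $v+\CC w\subseteq L_0$ by \eqref{eq:lowest}. Root strings are unbroken, so $X_\alpha^kw$ is a nonzero multiple of $X_{-\gamma}x_0$. Some element of $v+\CC w$ then lies in $L_i$, a contradiction.

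Assume $k\ge2$ and let $\delta$ be a neighbor of $\alpha$ in $K$. Since $\gamma\ne\delta$, the inequality \eqref{eq:nbr} shows that $\gamma$ is long, $\delta$ is short and $\pr{\alpha}{\delta}=-1$. So $\alpha$ is short too, $K$ is not of type $\ty G_2$, and $k=2$. As $\gamma$ is long and $\gamma+\alpha$ is a root, $\pr{\gamma}{\alpha}=-2$. Thus $\beta=\gamma+2\alpha$ is a long root. By \eqref{eq:levi}, adding an element of $\Pi_0$ makes it longer. This contradicts \eqref{eq:raise}.

So $k=1$ and $\beta$ is a root. Take $\delta$ as in \eqref{eq:raise}. By \eqref{eq:levi}, $\delta$ lies in $K$ and $\beta$ is short. If $\pr{\beta}{\alpha}<0$, the $\alpha$-string through $\beta$ has four elements. Then $K$ is of type $\ty G_2$, $\beta=\alpha_1+\alpha_2$ and $\delta=\alpha_2$, so $\beta+\delta$ is not a root. Hence $\pr{\beta}{\alpha}\ge0$, and $\beta$ is the highest short root of $K$. Lemma~\ref{lem:roots}(b) now gives $\delta=b$ and $\alpha=a$. This excludes type $\ty G_2$. In type $\ty B_r$, the space $V_\beta$ is the zero weight line of the vector representation, so it equals $W_\beta$. The remaining types give rows 7 and 8.
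\end{proof}

\subsection{The classes in case (II)}\label{subsec:II}

\begin{lemma}\label{lem:II}
In case (II), $\beta$ is in row 7, 9, 10 or 11, and $k_\delta=1$ for all $\delta\in K\setminus\Pi_0$.
\end{lemma}
\begin{proof}
Since $L_0$ is a line, $\beta$ is a root and $K$ is connected. Since $L_i$ and $L_j$ are points, there are $\alpha\in\Pi_i$ and $\alpha'\in\Pi_j$ such that neither $X_\alpha^{k_\alpha}$ nor $X_{\alpha'}^{k_{\alpha'}}$ kills $X_{-\beta}x_0$. So $\alpha,\alpha'\in K$, and both $\beta-k_\alpha\alpha$ and $\beta-k_{\alpha'}\alpha'$ are positive roots. In particular, $\beta-\alpha$ and $\beta-\alpha'$ are roots.

If $K$ is of type $\ty G_2$, this forces $\beta=\alpha_1+\alpha_2$ and $k_\alpha=k_{\alpha'}=1$, which is row 11. From now on $K$ has another type. Root strings then have at most three elements, so $\pr{\beta}{\alpha}\ge k_\alpha-1=\pr{\lambda}{\alpha}$. By \eqref{eq:partner}, the inequality $\pr{\beta}{\delta}\ge\pr{\lambda}{\delta}\ge0$ holds for all $\delta\in\Pi_i$. The same is true for $\Pi_j$. Together with \eqref{eq:levi} and the inclusion $K\subseteq\Pi_0\cup\Pi_i\cup\Pi_j$, this shows that $\beta$ is a dominant root of $K$. By Lemma~\ref{lem:roots}, up to exchanging $i$ and $j$, there are two possibilities:
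\begin{itemize}
\item[-] $K$ has type $\ty A_r$, $\beta=\theta$ and $(\alpha,\alpha')=(\alpha_1,\alpha_r)$;
\item[-] $K$ has type $\ty B_r$, $\ty C_r$ ($r\ge3$) or $\ty F_4$, $\beta=\theta_s$ and $(\alpha,\alpha')=(a,b)$.
\end{itemize}
In both cases $\beta-2\alpha$ and $\beta-2\alpha'$ are not roots, so $k_\alpha=k_{\alpha'}=1$. It remains to determine $K\setminus\Pi_0$.

We have $\pr{\beta}{\alpha}=1$ and $\pr{\lambda}{\alpha}=0$. By \eqref{eq:partner}, a partner of $\alpha$ would pair positively with $\beta$. But no simple root other than $\alpha$ and $\alpha'$ does so. Hence $\Pi_i=\{\alpha\}$. In type $\ty A_r$ the same argument applies to $\alpha'$, and we are in row 9.

In type $\ty B_r$, suppose $\alpha'=\alpha_r$ has a partner in $K$. Then $r\ge3$, and by admissibility $\alpha_{r-1}$ lies in none of $\Pi_0$, $\Pi_i$ and $\Pi_j$. This is impossible, so we are in row 10.

In types $\ty C_r$ and $\ty F_4$, let $v$ be the point of $L_j$. Then $X_bv=0$. Since $v\notin L_i$, the vector $X_av$ is a nonzero multiple of $X_{-(\beta-a)}x_0$, and so $X_a^2v=0$. The Serre relation
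\[
X_a^2X_b-2X_aX_bX_a+X_bX_a^2=0
\]
gives $X_aX_bX_av=0$. Both $\beta-a-b$ and $\beta-2a-b$ are positive roots, so this says that $X_{-(\beta-2a-b)}x_0=0$. In other words, $\supp(\beta-2a-b)\subseteq\Pi_0$. In type $\ty F_4$ we have $\beta-2a-b=\alpha_1+2\alpha_2+2\alpha_3$, whose support contains $b\notin\Pi_0$. So this type does not occur. In type $\ty C_r$ the support is $\{\alpha_3,\ldots,\alpha_r\}$, and we are in row 7.
\end{proof}

\subsection{The entries of Table~\ref{table}}
For $\beta\in\ZZ E$, the classes in the next lemma are the invariant ones studied in \cite{Jan,BC}. We need them without that assumption.

\begin{lemma}\label{lem:exist}
If $\beta$ and $K$ are as in a row of Table~\ref{table}, then $\dim Q(0,\beta)=1$.
\end{lemma}
\begin{proof}
Since $V^U=V_0$, the space $Q(0,\beta)$ is the quotient by $W_\beta$ of the space of $v\in V_\beta$ with $X_\delta v\in W$ for all $\delta\in\Pi$.

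\emph{Rows 1--6.} Only one $\Pi_i$ with $i\ge1$ meets $K$, and in rows 3--6 the weight $\lambda_i$ is fundamental by admissibility. The $\fl_K$-module generated by $v_i$ has dimension $3$, $4$, $2r+1$, $2r$, $8$ or $7$, respectively, and its cone of highest weight vectors is a quadric hypersurface. So $W$ contains all its weight spaces except the lowest one, which is the line $V_\beta$. As $\beta$ is not a root, $W_\beta=0$. Hence $Q(0,\beta)=V_\beta$.

In the other rows $\beta$ is a root, $\dim W_\beta=1$, and $\beta-\delta$ is a root for exactly two simple roots $\delta$. The map $v\mapsto(X_\delta v)_{\delta\in\Pi}$ is injective on $V_\beta$. So \eqref{eq:W} gives $\dim Q(0,\beta)\le1$, and it suffices to find one nonzero class.

\emph{Rows 9--11.} The ends $\alpha$ and $\alpha'$ of $K$ are not partners, so they lie in different sets $\Pi_i$ and $\Pi_j$. Put $v=X_{-\beta}v_i$. Both $v$ and $X_{-\beta}v_j$ are nonzero, so $v\notin W$. The support of $\beta-\alpha$ does not meet $\Pi_i$, so $X_\alpha v=0$. The vector $X_{\alpha'}v$ is a multiple of $X_{-(\beta-\alpha')}v_i=X_{-(\beta-\alpha')}x_0$. All other $X_\delta$ kill $v$.

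\emph{Rows 7 and 8.} Here $\beta=\theta_s$. Let $a$ and $b$ be as in Lemma~\ref{lem:roots}. The root $a$ has a neighbor in $\Pi_0$, so $\omega_a=\lambda_i$ for some $i$. Consider the $\fl_K$-module generated by $v_i$. Its nonzero weights are the short roots, each with multiplicity one. Its zero weight space lies in $V_\beta$, and its dimension is the number of short simple roots in $K$. So it contains a vector $u\neq0$ that is killed by all $X_\delta$ with $\delta\ne a$. Then $X_au\ne0$, and we can scale $u$ so that $X_au=X_aX_{-\beta}v_i$.

Put $v=u-X_{-\beta}v_i$. It is killed by all $X_\delta$ with $\delta\neq b$. The vector $X_bv$ is a nonzero multiple of $X_{-(\beta-b)}v_i$. This equals $X_{-(\beta-b)}x_0$, because $a$ is the only element of $\supp(\beta-b)$ outside $\Pi_0$. Finally $v\notin W$, since $v\ne0$ and $X_av=0$, whereas $X_aX_{-\beta}x_0\neq0$.
\end{proof}

\end{document}
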